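\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\zz{\mathbb Z}
\def\PP{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Words and generalized Rogers-Ramanujan identities]
{Durfee rectangles, words, and \\ generalized Rogers-Ramanujan identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We record the successive Durfee rectangles of a partition as a word, and read the word in two ways. In the resulting coordinates, each of Boulet's two symmetries of the $(k,m)$-rank is a one-line bijection, and the generalized Schur identities follow from one involution which moves a single number from one list to another. The same involution proves all of Andrews' generalized Rogers-Ramanujan identities, which answers a question of Boulet.
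\end{abstract}

\maketitle

\section{Introduction}

The Rogers-Ramanujan identities~\cite{Rogers} are the case $k=2$ of a family found by Andrews~\cite{Andr:odd}. For $1\le a\le k$,
\begin{equation}\label{eqn:AG}
\sum_{n_1,\dots,n_{k-1}\ge0}
\frac{q^{N_1^2+\dots+N_{k-1}^2+N_a+\dots+N_{k-1}}}{(q)_{n_1}\cdots(q)_{n_{k-1}}}
\ =\prod_{\substack{n\ge1\\ n\not\equiv0,\pm a\ (\mathrm{mod}\ 2k+1)}}\frac1{1-q^n}\,,
\end{equation}
where $N_i=n_i+\dots+n_{k-1}$ and $(q)_n=(1-q)\cdots(1-q^n)$. Extending her work with Pak~\cite{BP}, Boulet~\cite{Bou} proved the case $a=k$ combinatorially, by establishing two symmetries of a statistic called the $(k,m)$-rank. Our aim is a simpler proof of both the identity and the symmetries.

The only result we quote is Jacobi's triple product identity~\cite[Theorem~2.8]{Andr:book},
$$
\sum_{j\in\zz}z^jt^{j(j+1)/2}=\prod_{i\ge1}(1-t^i)(1+zt^i)(1+z^{-1}t^{i-1}).
$$
With $t=q^{2k+1}$ and $z=-q^{-a}$, it turns the right hand side of~\eqref{eqn:AG} into
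\begin{equation}\label{eqn:theta}
\frac1{(q)_\infty}\sum_{j\in\zz}(-1)^jq^{kj^2+(k-a+1)j+\binom j2},
\qquad \tbinom j2=\tfrac{j(j-1)}2 .
\end{equation}
After replacing $j$ by $-j$, the case $a=k$ becomes the generalized Schur identity
\begin{equation}\label{eqn:Schur}
\sum_{n_1,\dots,n_{k-1}\ge0}
\frac{q^{N_1^2+\dots+N_{k-1}^2}}{(q)_{n_1}\cdots(q)_{n_{k-1}}}
\ =\ \frac1{(q)_\infty}\sum_{j\in\zz}(-1)^jq^{kj^2+\binom j2}.
\end{equation}
Like Boulet, we start from two classical ideas, one due to Andrews and one to Dyson. We recall them after fixing notation.

\subsection{Notation}
Throughout, $k\ge1$ is fixed and all series are formal. A partition $\la$ has parts $\la_1\ge\la_2\ge\cdots$, eventually zero, and size $|\la|$. For $h\ge0$, let $\PP_h$ be the set of weakly decreasing lists of exactly $h$ nonnegative integers. Counted by size, $\PP_h$ has generating function $1/(q)_h$, and the set of all partitions has generating function $1/(q)_\infty$. We put $\al_1=0$ when $\al$ is the empty list.

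\subsection{Andrews' successive Durfee rectangles}\label{sec:Durfee}
Let $m\in\zz$. The boundary of the Young diagram of $\la$, prolonged along both axes, meets each diagonal once. So there is a unique pair $H,W\ge0$ with
$$
H-W=m\qquad\text{and}\qquad \la_H\ge W\ge\la_{H+1},
$$
where $\la_0=\infty$. The rectangle of height $H$ and width $W$ in the corner of the diagram is the \emph{$m$-Durfee rectangle} of $\la$. Either side may be zero.

Following Andrews~\cite{Andr:Durfee}, we repeat the construction. Given $m_1\le\dots\le m_k$, the $i$th rectangle, of height $H_i$ and width $W_i$, is the $m_i$-Durfee rectangle of the rows below the first $i-1$ rectangles. Until Section~\ref{sec:all}, every $m_i$ has the same value $m$.

We have $W_i\le W_{i-1}$. This is visible in the diagram if $H_i>0$, and otherwise $W_i=-m_i\le-m_{i-1}\le W_{i-1}$. The rest of the diagram consists of
\begin{itemize}
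\item lists $\la^i\in\PP_{H_i}$ giving the rows to the right of the $i$th rectangle, with $\la^i_1\le W_{i-1}-W_i$ for $i\ge2$, and
\item a list $\be\in\PP_{W_k}$ giving the \emph{columns} below the last rectangle.
\end{itemize}
Conversely, any widths $W_1\ge\dots\ge W_k\ge0$ with $H_i=W_i+m_i\ge0$, together with any such lists, glue to a partition having exactly these rectangles.

\subsection{Dyson's map}
The rank of a partition is its largest part minus its number of parts. Conjugation changes the sign of the rank. Dyson~\cite{Dyson} found a second symmetry: take off the first column, change its length by a prescribed amount, and put it back as the first row. From the two symmetries he derived Euler's pentagonal number theorem, the case $k=1$ of~\eqref{eqn:Schur}. For general $k$, the column has to be shared among $k$ rows. Boulet does this by a recursive insertion procedure, and this is where the difficulty of her proof lies.

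\subsection{Outline of the proof}
We change coordinates so that nothing has to be shared. Section~\ref{sec:tools} contains the change of coordinates and the form which Dyson's map then takes. In Sections~\ref{sec:rank} and~\ref{sec:sym} we recover the $(k,m)$-rank and its symmetries. Section~\ref{sec:Schur} proves~\eqref{eqn:Schur}; it uses neither the rank nor the symmetries, and can be read directly after Section~\ref{sec:tools}. Section~\ref{sec:all} extends the proof to every $a$. We end by comparing it with earlier proofs and stating what remains open.

\section{Basic tools: words and exchange}\label{sec:tools}

\subsection{Two readings of a word}
A \emph{word} is a sequence $w_1w_2w_3\cdots$ of letters from $\{0,1,\dots,k\}$, only finitely many of them nonzero. It has \emph{type} $(H_1,\dots,H_k)$ if exactly $H_i$ of its letters are $\ge i$. The letter $i\ge1$ then occurs $n_i=H_i-H_{i+1}$ times, where $H_{k+1}=0$. For $1\le i\le k$, we go through the word from right to left and make two lists:
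\begin{itemize}
\item $\la^i$ records, for each letter $\ge i$, the number of letters $i-1$ to its left;
\item $\ga^i$ records, for each letter $i$, the number of letters $<i$ to its left.
\end{itemize}

\begin{lemma}\label{lem:word}
Let $H_1\ge\dots\ge H_k\ge0$. These readings are bijections from the words of type $(H_1,\dots,H_k)$ onto
$$
\{(\la^1,\dots,\la^k):\la^i\in\PP_{H_i},\ \la^i_1\le n_{i-1}\text{ for }i\ge2\}
\quad\text{and}\quad
\PP_{n_1}\times\dots\times\PP_{n_k},
$$
respectively. Moreover, $\sum_i|\la^i|=\sum_i|\ga^i|$.
\end{lemma}

\begin{proof}
To interleave a string of $h$ letters with a string of $p\le\infty$ other letters is to say how many of the latter precede each of the former, that is, to choose a list in $\PP_h$ with entries at most $p$. Every word is built exactly once by interleaving the letters $\ge i$ with the letters $i-1$, for $i=k,\dots,1$. It is also built exactly once by interleaving the letters $i$ with the infinitely many letters $<i$, for $i=1,\dots,k$. This gives the two bijections. Both sums count the pairs $x<y$ with $w_x<w_y$.
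\end{proof}

\subsection{The code of a partition}
For successive $m$-Durfee rectangles we have $W_{i-1}-W_i=H_{i-1}-H_i$. The lists $\la^1,\dots,\la^k$ of Section~\ref{sec:Durfee} are therefore the first reading of a unique word. Take its second reading, write $\al=\ga^k$, and call $(\ga^1,\dots,\ga^{k-1};\al,\be)$ the \emph{code} of $\la$. Lemma~\ref{lem:word} gives the following.

\begin{prop}\label{prop:code}
Let $W_1\ge\dots\ge W_k\ge0$ and $H_i=W_i+m\ge0$, and put $n_i=W_i-W_{i+1}$ for $i<k$. The code is a bijection from the partitions whose successive $m$-Durfee rectangles have these widths onto
$$
\PP_{n_1}\times\dots\times\PP_{n_{k-1}}\times\PP_{H_k}\times\PP_{W_k},
$$
and $|\la|=\sum_{i\le k}H_iW_i+\sum_{i<k}|\ga^i|+|\al|+|\be|$.
\end{prop}

For example, let $k=3$, $m=0$ and $\la=(7,7,6,6,5,4,3,3,3,2,1,1,1,1,1)$. The squares have sides $5,3,2$, and
$$
\la^1=(2,2,1,1,0),\quad \la^2=(1,0,0),\quad \la^3=(1,0),\quad \be=(5,0).
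$$
The word is $3021031000\cdots$, so $\ga^1=(2,1)$, $\ga^2=(1)$ and $\al=(4,0)$.

None of our maps will alter $\ga^1,\dots,\ga^{k-1}$.

\subsection{Exchange}
For $r\in\zz$, let $E_r$ act on a pair of lists $(\al,\be)$ by removing the first entry $\be_1$ of $\be$ and putting $\be_1-r$ at the front of $\al$. It lowers $|\al|+|\be|$ by $r$.

\begin{lemma}\label{lem:exch}
For $H\ge0$ and $W\ge1$, the map $E_r$ is a bijection from the pairs in $\PP_H\times\PP_W$ with $\al_1-\be_1\le-r$ onto the pairs in $\PP_{H+1}\times\PP_{W-1}$ with $\al_1-\be_1\ge-r$.
\end{lemma}

\begin{proof}
The first inequality says that $\be_1-r$ may be put at the front of $\al$. The second says that $\al_1+r$ may be put at the front of $\be$. Either move produces a pair to which the other applies, and is undone by it.
\end{proof}

\section{The $(k,m)$-rank}\label{sec:rank}

\begin{defn}[Boulet~\cite{Bou}]
Dissect $\la$ by $k$ successive $m$-Durfee rectangles, and suppose $H_k\ge1$. Put $x_k=1$ and
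$$
x_{i-1}=x_i+(W_{i-1}-W_i)-\la^i_{x_i}\qquad(i=k,\dots,2).
$$
Let $a_{k,m}(\la)=\sum_i\la^i_{x_i}$, and let $b_{k,m}(\la)$ be the number of nonzero parts below the last rectangle. The $(k,m)$-rank is $r_{k,m}(\la)=a_{k,m}(\la)-b_{k,m}(\la)$.
\end{defn}

We extend the definition to $H_k=0$ by setting $a_{k,m}(\la)=0$.

\begin{prop}\label{prop:rank}
In terms of the code, $a_{k,m}(\la)=\al_1$ and $b_{k,m}(\la)=\be_1$.
\end{prop}

\begin{proof}
The second claim is clear, and so is the first if $H_k=0$. Otherwise, mark the rightmost $k$ in the word. We claim that it is the $x_i$th letter from the right among the letters $\ge i$. This holds for $i=k$. If it holds for some $i\ge2$, then $\la^i_{x_i}$ of the $W_{i-1}-W_i$ letters $i-1$ lie to the left of the mark and the rest lie to its right, so it holds for $i-1$. Thus $\sum_i\la^i_{x_i}$ counts the letters $<k$ to the left of the mark, and this number is $\al_1$.
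\end{proof}

\section{Symmetries}\label{sec:sym}

We prove the symmetries in the refined forms of~\cite[Theorems~4.5 and~4.9]{Bou}.

\subsection{First symmetry}

\begin{theorem}\label{thm:sym1}
Among the partitions of $n$ with successive Durfee squares of sides $N_1,\dots,N_k$, there are as many with $(a_{k,0},b_{k,0})=(s,t)$ as with $(a_{k,0},b_{k,0})=(t,s)$.
\end{theorem}

\begin{proof}
Both $\al$ and $\be$ range over $\PP_{N_k}$. Swap them.
\end{proof}

\subsection{Second symmetry}

\begin{theorem}\label{thm:sym2}
Let $m,r,t\in\zz$ with $t\ge0$, and let $W_1\ge\dots\ge W_k\ge1$ with $W_k+m\ge0$. The following sets are in bijection:
\begin{enumerate}
\item partitions of $n$ with successive $m$-Durfee rectangles of widths $W_1,\dots,W_k$, with $b_{k,m}=t$ and $r_{k,m}\le-r$;
\item partitions of $n-r-k(m+1)$ with successive $(m+2)$-Durfee rectangles of widths $W_1-1,\dots,W_k-1$, with $a_{k,m+2}=t-r$ and $b_{k,m+2}\le t$.
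\end{enumerate}
\end{theorem}

\begin{proof}
Apply $E_r$ to $(\al,\be)$, and make every rectangle one unit taller and one unit narrower. The differences $n_1,\dots,n_{k-1}$ are unchanged and each area drops by $m+1$. Now use Lemma~\ref{lem:exch} and Propositions~\ref{prop:code} and~\ref{prop:rank}.
\end{proof}

Let $h(n,k,m,r)$ count the partitions of $n$ with $H_k\ge1$ and $r_{k,m}=r$, and define $h(n,k,m,\le r)$ and $h(n,k,m,\ge r)$ in the same way.

\begin{cor}
We have $h(n,k,0,r)=h(n,k,0,-r)$. If $r>0$ or $m\le0$, then
$$
h(n,k,m,\le-r)=h(n-r-k(m+1),k,m+2,\ge-r),
$$
where for $m<0$ the left hand side also includes partitions with $H_k=0$.
\end{cor}

\begin{proof}
Sum the two theorems over their parameters. In Theorem~\ref{thm:sym2}, the sets~(2) together give the right hand side, while the sets~(1) give all partitions of $n$ with $W_k\ge1$ and $r_{k,m}\le-r$. The condition $W_k\ge1$ is automatic if $m<0$, and is equivalent to $H_k\ge1$ if $m=0$. If $m,r>0$, then $H_k\ge1$ is automatic and $W_k\ge1$ follows from $b_{k,m}\ge r$.
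\end{proof}

The proviso for $m<0$ is not stated in~\cite[Theorem~4.4]{Bou}, where only $m\ge0$ is needed for the identities. Without it, the case $n=k=1$, $m=-1$, $r=0$ would read $0=1$.

\section{Derivation of the generalized Schur identity}\label{sec:Schur}

For $N\ge0$ and $\epsilon\in\{0,1\}$, let $T_{N,\epsilon}$ be the set of triples $(j,\al,\be)$ with
$$
-N-\epsilon\le j\le N,\qquad \al\in\PP_{N+j+\epsilon},\qquad \be\in\PP_{N-j}.
$$
The value $\epsilon=1$ is for use in the next section. Call a triple \emph{low} if $\al_1-\be_1\le-j$, and \emph{high} otherwise. Match each low triple having $\be$ nonempty with $(j+1,E_j(\al,\be))$.

\begin{lemma}\label{lem:match}
This is a matching on $T_{N,\epsilon}$. Partners have opposite signs $(-1)^j$ and the same value of $\binom j2+|\al|+|\be|$. The only unmatched triple is the one with $N=j=|\al|=|\be|=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exch}, the low triples with $\be$ nonempty are sent bijectively onto the high triples with $\al$ nonempty. The value is preserved because $\binom{j+1}2=\binom j2+j$. If $\al$ is empty, then $j\le0$ and the triple is low. So an unmatched triple is low with $\be$ empty, which means $j=N$ and $0\le\al_1\le-N$.
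\end{proof}

\begin{theorem}
The generalized Schur identity~\eqref{eqn:Schur} holds, and hence so does~\eqref{eqn:AG} for $a=k$.
\end{theorem}

\begin{proof}
The right hand side of~\eqref{eqn:Schur} counts pairs $(j,\la)$, with $j\in\zz$ and $\la$ any partition, with sign $(-1)^j$ and weight $|\la|+kj^2+\binom j2$. Dissect $\la$ by $2j$-Durfee rectangles, and write their heights as $N_i+j$ and their widths as $N_i-j$. By Proposition~\ref{prop:code}, a pair amounts to a free choice of
$$
N_1\ge\dots\ge N_k\ge0,\qquad \ga^i\in\PP_{N_i-N_{i+1}}\ \ (i<k),\qquad (j,\al,\be)\in T_{N_k,0}.
$$
The $i$th rectangle has area $N_i^2-j^2$, so the weight is
\begin{equation}\label{eqn:weight}
\sum_{i\le k}N_i^2+\sum_{i<k}|\ga^i|+\binom j2+|\al|+|\be|.
\end{equation}
By Lemma~\ref{lem:match}, all pairs cancel except those with $N_k=j=0$. Summing over the remaining choices of $N_i$ and $\ga^i$ gives the left hand side of~\eqref{eqn:Schur}.
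\end{proof}

The pairs that survive are the $(0,\la)$ in which $\la$ has at most $k-1$ nonempty Durfee squares. The involution is also easy to see on the diagram. Removing $\be_1$ and narrowing the rectangles deletes the first column. Adding an entry to $\al$ inserts a letter $k$ in the word, which adds one entry to each $\la^i$ and changes no other entry. So one column is traded for $k$ rows.

In the example of Section~\ref{sec:tools}, the pair $(0,\la)$ has weight $51$ and is low. The exchange gives $\al=(5,4,0)$, $\be=(0)$ and the word $30210313000\cdots$. The partner is $(1,\mu)$ with $\mu=(6,6,6,5,5,4,4,3,2,2,2,2,1)$, and its weight is $48+3$.

\section{The remaining identities}\label{sec:all}

Boulet~\cite[Section~7]{Bou} asked whether her proof extends to all $a$, and so in particular to the second Rogers-Ramanujan identity. The matching above needs no change. We only use two shapes of rectangle, as in Andrews' interpretation of the sum~\cite{Andr:Durfee}.

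\begin{theorem}
Identity~\eqref{eqn:AG} holds for all $1\le a\le k$.
\end{theorem}

\begin{proof}
The series~\eqref{eqn:theta} counts pairs $(j,\la)$ with sign $(-1)^j$ and weight
$$
|\la|+kj^2+(k-a+1)j+\tbinom j2 .
$$
Dissect $\la$ with $m_i=2j$ for $i<a$ and $m_i=2j+1$ for $i\ge a$, and write the widths as $N_i-j$. The last rectangle has sides $N_k+j+1\ge0$ and $N_k-j\ge0$, so $N_k\ge0$. The areas are $N_i^2-j^2$ for $i<a$ and $N_i^2+N_i-j^2-j$ for $i\ge a$.

Append a zero to each of $\la^1,\dots,\la^{a-1}$. Now $\la^i$ has $N_i+j+1$ entries for every $i$, and Lemma~\ref{lem:word} gives a word. The words which arise are those in which, for each $1\le i<a$, some letter $\ge i$ has no letter $i-1$ to its left. This says exactly that $w_1\ge a-1$. Indeed, if $w_1\ge a-1$ then the first letter serves for every $i<a$, and otherwise the condition fails for $i=w_1+1$.

Taking the second reading, a pair amounts to a choice of
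$$
N_1\ge\dots\ge N_k\ge0,\qquad \ga^i\in\PP_{N_i-N_{i+1}}\ \ (i<k),\qquad (j,\al,\be)\in T_{N_k,1},
$$
subject only to $w_1\ge a-1$. Its weight is~\eqref{eqn:weight} plus $N_a+\dots+N_k$.

The matching of Lemma~\ref{lem:match} does not change $w_1$. To see this, note that $w_1=k$ if $\al$ has a zero entry, and that otherwise $w_1$ is determined by $\ga^1,\dots,\ga^{k-1}$. Giving a nonempty $\al$ a new largest entry does not affect whether it has a zero. If $\al$ is empty, then $j<0$, and the new entry $\be_1-j$ is not zero.

So all pairs cancel except those with $N_k=j=0$ and $\al=(0)$. These have $w_1=k$, so their $\ga^i$ are unrestricted, and they are counted by the left hand side of~\eqref{eqn:AG}.
\end{proof}

\section{Connections to other work}

\subsection{Dyson, Boulet and Pak}
The rank, its two symmetries, and the plan of generalizing Dyson's argument are due to Boulet and Pak~\cite{BP} for $k=2$ and to Boulet~\cite{Bou} in general. The bijections of Section~\ref{sec:sym} are Boulet's maps written in new coordinates. Her selection procedure finds the last $k$ of the word, and her insertion procedure adds a new last $k$. Her inductive proofs that insertion is possible, is unique and can be iterated are all replaced by Lemma~\ref{lem:word}. By using negative as well as positive $j$, we also dispense with the first symmetry and the rank generating functions in the proof of~\eqref{eqn:Schur}.

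For $k=1$, the code is essentially the $m$-Durfee rectangle symbol of Chen, Ji and Zang~\cite{CJZ}, the exchange is Dyson's map, and the matching is the involution of Bressoud and Zeilberger for Euler's recurrence~\cite{BZ:Euler}.

Lemma~\ref{lem:word} is classical in content. It expresses two factorizations of MacMahon's $q$-multinomial count of words by inversions~\cite[Section~3.4]{Andr:book}, and for $k=2$ it does the job of Zeilberger's Algorithm~Z~\cite{BZ:long}. What we add is its use as a coordinate system for Durfee dissections, Proposition~\ref{prop:rank}, and the resulting involution for all $k$ and $a$.

\subsection{Bressoud and the Bailey chain}
The shortest analytic proofs known to us are Bressoud's~\cite{Bres:easy} and the closely related Bailey chain proofs of Andrews~\cite{Andr:chain} and Paule~\cite{Paule}; see~\cite{War} for a survey. Bressoud proves a finite summation of $q$-Chu-Vandermonde type, iterates it, evaluates the innermost sum by the $q$-binomial theorem, and passes to a limit. At the level of series our argument has the same skeleton, and we claim no new series identity. Proposition~\ref{prop:code} corresponds to the limit of the iterated summation, and Lemma~\ref{lem:match} to the vanishing of the innermost sum.

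The simplification is that neither summation theorem is needed. The iteration and the limit are replaced by one double count, and the $q$-binomial theorem by moving one number. The same two steps prove the symmetries, which the analytic proofs do not address. They also cover every $a$, for which the analytic proofs use a further transformation such as the Bailey lattice~\cite{AAB,Paule,Stanton}. The change of rectangle in Section~\ref{sec:all} plays the role of that transformation.

Bressoud and Zeilberger~\cite{BZ:long} made Bressoud's proof bijective by means of the involution principle, which we do not use. Gordon's involution~\cite{Gordon} concerns partitions with difference conditions, and a separate argument is needed to reach the multiple sum.

\subsection{Garvan}
Fix Durfee squares of sides $N_1\ge\dots\ge N_k\ge1$. Garvan's rank~\cite{Garvan} is $g-b_{k,0}$, where $g$ counts the columns of $\la^1$ of length at most $N_k$. Boulet~\cite[Theorem~6.2]{Bou} shows that $(g,b_{k,0})$ and $(a_{k,0},b_{k,0})$ are equidistributed on the partitions of $n$ with these squares.

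This too follows from the code. The short columns of $\la^1$ form an arbitrary member of $\PP_{N_k}$, with first entry $g$. So the set of partitions with these squares factors in two ways as $\PP_{N_k}\times\PP_{N_k}\times R$, with the two statistics as the first entries of the first two factors. In both cases the generating function of $R$ is that of the whole set multiplied by $(q)_{N_k}^2$, and the equidistribution follows.

\section{Further question}

Our involution identifies the sum in~\eqref{eqn:AG} with the series~\eqref{eqn:theta}. The passage to the product still uses the triple product identity, so we do not obtain a direct bijection with partitions into parts not congruent to $0,\pm a$ modulo $2k+1$. We have also not treated the variants of Garrett, Ismail and Stanton~\cite{GIS}, about which Boulet asks as well. Can they be obtained by letting the integers $m_i$ differ by more than one?

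\end{document}
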